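\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\s}{\mathcal S}
\newcommand{\C}{\mathcal C}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\ANE}{G\text{-}\op{ANE}(\s)}
\newcommand{\ANR}{G\text{-}\op{ANR}(\s)}
\newcommand{\GAE}{G\text{-}\op{AE}(\s)}
\newcommand{\GAR}{G\text{-}\op{AR}(\s)}
\newcommand{\ii}{^{-1}}
\newcommand{\nb}[2]{\langle #1,#2\rangle}

\begin{document}
\title{On attaching absolute neighborhood retracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Borsuk--Whitehead--Hanner adjunction theorem for stratifiable spaces. It was announced by R.~Cauty in 1972 and has remained open because of a gap in the proof. We obtain it equivariantly for every compact group, and for transfinite sequences of attachments. We give several applications, and we show that three standard criteria for metric ANRs fail for stratifiable spaces.
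\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a compact group, possibly trivial, and let $\s$ be the class of stratifiable $G$-spaces. By an {\it attaching diagram} we mean a diagram $X\hookleftarrow A\stackrel{f}{\rightarrow}Y$ in which $X$ is an equivariant absolute neighborhood retract for $\s$ (briefly, $X\in\ANR$), $A$ is a closed invariant subset, and $f$ is a $G$-map into a Hausdorff $G$-space. Such a diagram determines the square
$$
\begin{array}{ccc}
A & \stackrel{f}{\longrightarrow} & Y\\
\cap && \cap\\
X & \stackrel{q}{\longrightarrow} & X\cup_fY,
\end{array}
$$
where the {\it adjunction space} $X\cup_fY$ has the quotient topology. The {\it adjunction problem} asks whether this space is an absolute neighborhood retract whenever $A$ and $Y$ are.

For metric spaces the answer is the theorem of Borsuk, Whitehead \cite{Wh} and Hanner \cite{Ha}; see \cite[Ch.~VI]{Hu}, and \cite{AEM} for group actions. It requires $X\cup_fY$ to be metrizable, and this fails already for the cone over the line. Hyman \cite{Hy1} showed that an adjunction space of metric ANRs is at least a neighborhood extensor for metric spaces, using what he called semi-canonical covers. He then studied retracts in a class of spaces built from metric ones by attaching \cite{Hy2}.

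The natural setting for the problem is the class of stratifiable spaces of Ceder \cite{Ce} and Borges \cite{Bo1}. It contains all metric spaces and all CW-complexes, it is closed under attaching and under countable products, and Dugundji's extension theorem holds in it. Cauty \cite{Ca1} announced the adjunction theorem for this class, but his argument has a gap. Nor does Hyman's method apply, since a stratifiable pair need not have a semi-canonical cover \cite{Sa}; see also \cite{OY}. For later work on this class see \cite{Mi,GS,CGS}. Ageev and Repov\v{s} reduced the orbit space theorem for stratifiable $G$-spaces to the adjunction theorem in \cite{AR1}. In \cite{AR2}, after Theorem 1.8, they record that the latter is still open and propose settling it. Our first result does so.

\begin{thm}\label{main}{\rm (On adjunction spaces)}
Let $A$ be a closed invariant subset of $X$ and let $f\colon A\to Y$ be a $G$-map. If $X$, $A$ and $Y$ belong to $\ANR$, then so does $X\cup_fY$. The same is true for $\GAR$.
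\end{thm}

The method gives considerably more. Call an attaching diagram {\it deformable} if $Y$ is a strong neighborhood $G$-deformation retract of $X\cup_fY$. Every attaching diagram with $A\in\ANR$ is deformable (Lemma \ref{ndr}). A {\it tower over $Y$} is a transfinite sequence of $G$-spaces $\{Z_\alpha\}_{\alpha\le\tau}$ such that
\begin{enumerate}
\item $Z_0=Y$;
\item $Z_{\alpha+1}$ is the adjunction space of a deformable attaching diagram $X_\alpha\hookleftarrow A_\alpha\to Z_\alpha$;
\item $Z_\beta=\bigcup_{\alpha<\beta}Z_\alpha$, with the direct limit topology, for each limit ordinal $\beta\le\tau$.
\end{enumerate}
Thus $Z_\tau$ is a relative cell complex whose cells are arbitrary stratifiable $G$-ANRs.

\begin{thm}\label{tower}{\rm (On transfinite attaching)}
Let $\{Z_\alpha\}_{\alpha\le\tau}$ be a tower over a Hausdorff $G$-space $Y$. If $Y\in\ANE$, then $Z_\tau\in\ANE$. If $Y\in\ANR$, then $Z_\tau\in\ANR$.
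\end{thm}

For CW-complexes and the trivial group this is a theorem of Cauty \cite{Ca2}. Note that in the first assertion $Y$ need not be stratifiable. For a single attachment we obtain a necessary and sufficient condition, with no hypothesis on $A$.

\begin{thm}\label{crit}
Let $X\hookleftarrow A\stackrel{f}{\rightarrow}Y$ be an attaching diagram with $Y\in\ANR$. Then $X\cup_fY\in\ANR$ if and only if the diagram is deformable.
\end{thm}

It follows that the usual gluing constructions of homotopy theory, taken with their usual quotient topologies, never lead out of the class $\ANR$.

\begin{thm}\label{appl}{\rm (On permanence)}
The class $\ANR$ contains all $G$-ANRs for metrizable $G$-spaces. It is closed under the formation of
\begin{enumerate}
\item[$(a)$] topological sums, double mapping cylinders, and quotients $X/A$ by closed invariant subspaces $A\in\ANR$;
\item[$(b)$] direct limits of sequences of closed $G$-embeddings;
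\item[$(c)$] geometric realizations of simplicial objects;
\item[$(d)$] James reduced products (the base point being fixed) and, for trivial $G$, infinite symmetric products.
\end{enumerate}
If $G$ is a Lie group, it contains every $G$-retract of a space built from $\varnothing$ by transfinitely attaching cells $G/H\times D^n$ in any order of dimensions.
\end{thm}

In particular, by $(c)$, the classifying space of a metrizable ANR group or monoid is an absolute neighborhood retract for stratifiable spaces. So is the homotopy colimit of any small diagram of ANRs and CW-complexes.

\medskip

We conclude with two examples. The first shows that the metric proofs of the adjunction theorem cannot be carried over.

\begin{thm}\label{ex1}{\rm (On metric criteria)}
There is a stratifiable space $Z$ with a point $*$ such that
\begin{enumerate}
\item[$(a)$] $Z\setminus\{*\}\cong\mathbb R\times(0,1]$, and $\{*\}$ is a strong deformation retract of $Z$;
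\item[$(b)$] for each open cover $\U$, the space $Z$ is $\U$-dominated by a two-dimensional simplicial complex;
\item[$(c)$] each open subset of $Z$ has the homotopy type of a CW-complex;
\item[$(d)$] some map from a closed subset of an arc into $Z$ extends to no neighborhood of this subset.
\end{enumerate}
\end{thm}

A metrizable space with any one of the properties $(a)$, $(b)$, $(c)$ is an ANR; see \cite{KL,Hy1}, \cite{Ha,Hu} and \cite{Ca4}, respectively. The second example shows that the attached spaces, unlike the base $Y$, cannot be arbitrary extensors.

\begin{thm}\label{ex2}
There is a paracompact absolute extensor $X$ for stratifiable spaces whose cone $X\times I/X\times\{0\}$ has property $(d)$ of Theorem \ref{ex1}.
\end{thm}

The proofs rest on two facts. The first is that every stratifiable pair has a weak substitute for a semi-canonical cover (Theorem \ref{trace}). The second is that this substitute suffices to extend a barycenter map over an attached space (Theorem \ref{ext}). Several ingredients come from earlier work. The neighborhood operator and the non-equivariant part of Proposition \ref{kernel} are taken from Borges' proof of Dugundji's theorem \cite{Bo1}. Barycenter maps are an equivariant variant of the hyperconnectedness of Borges \cite{Bo2} and of the convexity structures which Cauty \cite{Ca2} constructed on CW-complexes. Proposition \ref{hull} is an equivariant counterpart of Cauty's embedding theorem \cite{Ca3}. The use of a deformation to pass from $X\setminus A$ to $Y$ goes back to \cite{Wh,Ha}.

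\section{Preliminaries}

The group $G$ and all given spaces are Hausdorff, maps are continuous, and $I=[0,1]$. We write $dh$ for the Haar probability measure on $G$. The following consequences of compactness of $G$ are used freely; see \cite{Br}. If $U$ is open in a $G$-space, then so is $\bigcap_{h\in G}hU$. Given an open cover of a $G$-space, each point has a neighborhood $V$ all of whose translates $hV$ lie in members of the cover. The actions induced on adjunction spaces and direct limits are continuous.

A space is {\it stratifiable} if to each open set $U$ one can assign open sets $U_1\subset U_2\subset\dots$ so that $\overline{U_n}\subset U=\bigcup_nU_n$, and $U\subset V$ implies $U_n\subset V_n$. We need the following facts.
\begin{enumerate}
\item[(S1)] Metrizable spaces are stratifiable. Stratifiable spaces are paracompact and perfectly normal, and their subspaces and countable products are stratifiable \cite{Ce}.
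\item[(S2)] Closed images and adjunction spaces of stratifiable spaces are stratifiable. So is any space dominated by a closed cover by stratifiable subspaces \cite{Bo1}. Domination means that the union of each subfamily is closed and has the weak topology with respect to that subfamily.
\item[(S3)] A space is stratifiable if its points $e$ have open neighborhoods $\Gamma_n(e)$, $n\ge1$, with the following property: whenever $F$ is closed and $e\notin F$, there is $n$ such that $e$ is not in the closure of $\Gamma_n(F)=\bigcup_{e'\in F}\Gamma_n(e')$.
\end{enumerate}
The last statement is Heath's criterion \cite[\S5]{Gr}. To see it, let $F$ be the complement of $U$ and let $U_n$ be the complement of $\bigcap_{m\le n}\overline{\Gamma_m(F)}$.

We write $Y\in\ANE$ if each $G$-map $B\to Y$ from a closed invariant subset of a space $T\in\s$ extends equivariantly over an invariant neighborhood of $B$. We write $Y\in\GAE$ if it extends over $T$. The stratifiable members of these classes form the classes $\ANR$ and $\GAR$. By (S2) this agrees with the definition by retractions. All four classes are closed under finite products and $G$-retracts.

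A closed invariant set $Y\subset Z$ is a {\it strong neighborhood $G$-deformation retract} if there are an open invariant set $\Omega\supset Y$ and a $G$-homotopy $\Phi\colon\Omega\times I\to Z$, stationary on $Y$, such that $\Phi_0$ is the inclusion and $\Phi_1(\Omega)\subset Y$. We denote the retraction $\Phi_1\colon\Omega\to Y$ by $\rho$.

\begin{lem}\label{ndr}
Let $A$ be a closed invariant subset of $X$, where $X,A\in\ANR$. Then $A$ is a strong neighborhood $G$-deformation retract of $X$, and every attaching diagram $X\hookleftarrow A\to Y$ is deformable. If $X,A\in\GAR$, then in both assertions $\Omega$ can be taken to be the whole space.
\end{lem}

\begin{proof}
Choose a $G$-retraction $\rho$ of an open invariant set $\Omega_1$ onto $A$. Define a $G$-map from the closed subset $\Omega_1\times\{0,1\}\cup A\times I$ of $\Omega_1\times I$ into $X$ by $(x,0)\mapsto x$, $(x,1)\mapsto\rho(x)$ and $(a,t)\mapsto a$. It extends over a neighborhood, which contains $\Omega\times I$ for some open invariant $\Omega\supset A$. For absolute retracts we can take $\Omega=\Omega_1=X$. Together with the stationary homotopy of $Y$, the extension descends to the open subset $\Omega\cup_fY$ of $X\cup_fY$, because the product of a quotient map with $\op{Id}_I$ is a quotient map.
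\end{proof}

In a tower each $Z_\alpha$ is a closed subspace of the later terms, and all terms are Hausdorff. Indeed, a point of $X_\alpha\setminus A_\alpha$ has arbitrarily small neighborhoods which are closed in $Z_{\alpha+1}$. Moreover, disjoint open subsets of one term are the traces of disjoint open subsets of each later term: take preimages under the retractions $\rho$ at successor steps and unions at limit steps.

\subsection{Measures on orbits}
Each orbit $O$ of a Hausdorff $G$-space $Z$ is compact and carries a unique invariant Radon probability measure $m_O$. Let $L(Z)$ be the algebraic direct sum of the spaces $L^1(O,m_O)$ over all orbits. We regard its elements as signed Radon measures on $Z$ and give it the total variation norm. The group $G$ acts on $L(Z)$ continuously and isometrically. For an open set $U\subset Z$ put
$$
M(Z)=\{\mu\in L(Z)\mid \mu\ge0,\ \|\mu\|\le1\},\qquad P(U)=\{\mu\in M(Z)\mid\mu(U)=1\}.
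$$
These sets always carry the {\it norm} topology. If $G$ is trivial, they consist of finitely supported measures. The function $\mu\mapsto\mu(U)$ is $1$-Lipschitz. The set $P(U)$ is closed and convex, and it is nonempty if $U$ is. For an invariant subspace $Y\subset Z$ we regard $M(Y)$ as a subset of $M(Z)$.

Let $\varphi$ be an equivariant function from an invariant subset of $Z$ to a $G$-space $Z'$. It need not be continuous, but it is automatically continuous on each orbit $O$, and it carries $m_O$ to $m_{\varphi(O)}$. Discarding the mass outside the domain of $\varphi$ and pushing the rest forward, we get a $1$-Lipschitz $G$-map $\varphi_*\colon M(Z)\to M(Z')$. This construction respects composition of partial functions.

\section{Trace-canonical covers}

Let $A$ be closed in $X$. An open cover of $X\setminus A$ is {\it semi-canonical} if each neighborhood $U$ of a point $a\in A$ contains a neighborhood $V$ of $a$ such that all members of the cover which meet $V$ lie in $U$. We shall ask only that the {\it traces} of the members on a suitable open set be small.

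\begin{defi}
An open cover $\C$ of $X\setminus A$ is trace-canonical if for each family $\U$ of open subsets of $X$ there is an open set $O$ such that $A\cap\bigcup\U\subset O\subset\bigcup\U$ and each nonempty set $C\cap O$, $C\in\C$, lies in a member of $\U$.
\end{defi}

An open refinement of a trace-canonical cover is again trace-canonical.

Fix a stratification of $X$. For a point $x$ of an open set $U$, let $n(U,x)$ be the least $n$ with $x\in U_n$. Following \cite{Bo1}, put
$$
U[x]=U_n\setminus\overline{(X\setminus\{x\})_n},\qquad n=n(U,x).
$$
This is an open neighborhood of $x$ contained in $U$, and
\begin{enumerate}
\item if $U[x]\cap V[y]\ne\varnothing$ and $n(U,x)\le n(V,y)$, then $y\in U$.
\end{enumerate}
Indeed, if $y\notin U$, then $U[x]\subset(X\setminus\{y\})_{n(V,y)}$, and the latter set misses $V[y]$. For $x\notin A$ put $C_x=(X\setminus A)[x]$. Then
\begin{enumerate}\setcounter{enumi}{1}
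\item if $a\in A\cap V$ and $V[a]\cap C_x\ne\varnothing$, then $n(V,a)<n(X\setminus A,x)$ and $x\in V$.
\end{enumerate}
Here the inequality follows from (1) because $a\notin X\setminus A$. A second application of (1) gives $x\in V$.

\begin{thm}\label{trace}
If $A$ is a closed subset of a stratifiable space $X$, then $\{C_x\mid x\in X\setminus A\}$ is a trace-canonical cover.
\end{thm}

\begin{proof}
Let $\U$ be given. The space $\bigcup\U$ is paracompact, so it has an open cover $\mathcal V$ such that the star $\op{St}(x,\mathcal V)$ of each of its points lies in a member of $\U$. Put
$$
O=\bigcup\{V[a]\mid V\in\mathcal V,\ a\in A\cap V\}.
$$
Then $A\cap\bigcup\U\subset O\subset\bigcup\U$. If $C_x$ meets one of the sets $V[a]$, then $x\in V$ by (2). Hence a nonempty set $C_x\cap O$ lies in $\op{St}(x,\mathcal V)$.
\end{proof}

The same cover yields an equivariant form of the Dugundji--Borges construction.

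\begin{prop}\label{kernel}
Let $A$ be a nonempty closed invariant subset of $X\in\s$. There is a $G$-map $\kappa\colon X\setminus A\to P(A)\subset M(A)$ with the following property: for each open $U\subset X$, every point $a\in A\cap U$ has a neighborhood $W$ with $\kappa(W\setminus A)\subset P(U\cap A)$.
\end{prop}

\begin{proof}
For $x\notin A$ consider all pairs $(V,a)$ with $V$ open, $a\in A\cap V$ and $x\in V[a]$. By (2) the numbers $n(V,a)$ are bounded. Choose a pair for which this number is largest and call its point $c(x)$. If there are no such pairs, let $c(x)\in A$ be arbitrary.

Let $a\in A\cap U$. By (1), $x\in U[a]$ implies $c(x)\in U$. Applying (2) with $V=U[a]$, we find that
\begin{enumerate}\setcounter{enumi}{2}
\item if $C_x$ meets $(U[a])[a]$, then $c(x)\in U$.
\end{enumerate}
Take a locally finite partition of unity $\{p_x\}$ on $X\setminus A$ with $p_x$ vanishing off $C_x$. For $t\in X\setminus A$ and Borel sets $Q\subset A$ put
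$$
\kappa(t)(Q)=\sum_x\int_Gp_x(h\ii t)\,\mathbf 1_Q(h\,c(x))\,dh .
$$
Since orbits are compact, only finitely many terms are nonzero near a given $t$. Each term is norm continuous, because $h\mapsto p_x(h\ii t)$ depends continuously on $t$ in the supremum norm. So $\kappa$ is a map into $P(A)$. It is equivariant by invariance of $dh$.

Let $a\in A\cap U$ and $k\in G$. Choose open sets $K\ni k$ and $U'\ni a'=k\ii a$ with $KU'\subset U$. After shrinking $K$, choose a neighborhood $W_k$ of $a$ with $K\ii W_k\subset(U'[a'])[a']$. If $h\in K$, $t\in W_k\setminus A$ and $p_x(h\ii t)>0$, then $c(x)\in U'$ by (3), and so $h\,c(x)\in U$. Finitely many of the sets $K$ cover $G$. Let $W$ be the intersection of the corresponding sets $W_k$.
\end{proof}

\begin{lem}\label{smooth}
Let $\W$ be an open cover of a nonempty $G$-space $\Theta$ with an invariant metric. There is a $G$-map $\nu\colon\Theta\times(0,1]\to P(\Theta)$ such that
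\begin{enumerate}
\item[$(a)$] for each $(x,s)$ there is $W\in\W$ with $x\in W$ and $\nu(x,s)\in P(W)$;
\item[$(b)$] if $U$ is an open neighborhood of $x_0$, then $\nu(x,s)\in P(U)$ for all $(x,s)$ close enough to $(x_0,0)$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Proposition \ref{kernel} to $\Theta\times\{0\}\subset\Theta\times I$. The resulting map $\kappa$ satisfies $(b)$. Hence it satisfies $(a)$ at all points with $s>0$ of some open invariant neighborhood $N$ of $\Theta\times\{0\}$. Let $\eta(x)$ be half the minimum of $1$ and the distance from $(x,0)$ to the complement of $N$ in the sum metric. Put $\nu(x,s)=\kappa(x,\eta(x)s)$.
\end{proof}

\section{Barycenter maps}

\begin{defi}
Let $D$ be an open invariant subset of $M(Z)$ and let $r\colon D\to Z$ be a $G$-map. For open sets $V,U\subset Z$ write $V\prec U$ if
$$
V\subset U,\qquad P(V)\subset D,\qquad r(P(V))\subset U.
$$
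We call $r$ a barycenter map if each open set $U$ is the union of the open sets $V\prec U$.
\end{defi}

\begin{prop}\label{suff}
If $Z$ has a barycenter map, then $Z\in\ANE$. If moreover $D=M(Z)$, then $Z\in\GAE$.
\end{prop}

\begin{proof}
Let $g\colon B\to Z$ be a $G$-map, where $B\ne\varnothing$ is closed and invariant in $T\in\s$. Take $\kappa\colon T\setminus B\to P(B)$ from Proposition \ref{kernel}. Extend $g$ by $\bar g(t)=r(g_*\kappa(t))$ over the open invariant set of all $t\notin B$ with $g_*\kappa(t)\in D$.

Let $b\in B$ and $g(b)\in V\prec U$. There is a neighborhood $W$ of $b$ with $g(W\cap B)\subset V$ and $g_*\kappa(W\setminus B)\subset P(V)$. Then $\bar g$ is defined on $W$, and $\bar g(W)\subset U$. So $\bar g$ is a $G$-map on a neighborhood of $B$. If $D=M(Z)$, it is defined on all of $T$; when $B=\varnothing$, use the constant map to $r(0)$.
\end{proof}

To prove a converse we glue $M(Y)$ to $Y$. The Dirac measure $\delta_y$ belongs to $M(Y)$ exactly when the orbit of $y$ is finite. Let $M^\circ$ be the set of all $\mu\in M(Y)$ which are not of the form $\delta_y$. It is open, since distinct Dirac measures are at distance $2$. Put $E(Y)=Y\sqcup M^\circ$. As a base of its topology take the open subsets of $M^\circ$ and the sets
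$$
\nb U\varepsilon=U\cup\{\mu\in M^\circ\mid\mu(U)>1-\varepsilon\},\qquad U\text{ open in }Y,\quad 0<\varepsilon\le1 .
$$
Then $Y$ is a closed subspace of $E(Y)$. The action of $G$ is continuous, since $KU'\subset U$ implies $K\nb{U'}\varepsilon\subset\nb U\varepsilon$ for $K\subset G$. Define $\iota\colon M(Y)\to E(Y)$ by $\iota(\delta_y)=y$ and by the identity on $M^\circ$. It is a $G$-map, because $\iota\ii\nb U\varepsilon=\{\mu\mid\mu(U)>1-\varepsilon\}$.

\begin{prop}\label{hull}
The space $E=E(Y)$ is Hausdorff and has a barycenter map defined on all of $M(E)$. If $Y$ is stratifiable or metrizable, then so is $E$.
\end{prop}

\begin{proof}
If $U\cap U'=\varnothing$, then $\nb U{1/2}\cap\nb{U'}{1/2}=\varnothing$. If $y\in Y$ and $\mu\in M^\circ$, then $\mu(\{y\})<1$. By regularity of $\mu$ there are an open $U\ni y$ and $\varepsilon>0$ with $\mu(U)\le1-2\varepsilon$. The $\varepsilon$-ball about $\mu$ in $M^\circ$ then misses $\nb U\varepsilon$. Thus $E$ is Hausdorff.

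For $\Lambda\in M(E)$ put
$$
b(\Lambda)=\Lambda|_Y+\int_{M^\circ}\mu\,d\Lambda(\mu).
$$
The integral is a finite sum of Bochner integrals $\int_G\varphi(h)\,h\mu\,dh$ with $\varphi\in L^1(G)$. Each of them is taken in the sum of the $L^1$-spaces of the finitely many orbits which carry $\mu$. Hence $b\colon M(E)\to M(Y)$ is a $1$-Lipschitz $G$-map. If $\Lambda\in P(\nb U\varepsilon)$, then $b(\Lambda)(U)>1-\varepsilon$. If $W$ is an open ball of $M(Y)$ contained in $M^\circ$ and $\Lambda\in P(W)$, then $b(\Lambda)\in W$. So for $r=\iota\circ b$ the sets $V$ with $V\prec V$ form a base of $E$, and $r$ is a barycenter map.

Suppose that $Y$ is stratifiable, and put $\gamma_n(y)=Y\setminus\overline{(Y\setminus\{y\})_n}$. Then
\begin{enumerate}
\item $\gamma_n(y)\cap U_n=\varnothing$ whenever $y\notin U$;
\item if $\mu\in M^\circ$ and $n$ is large, then $\mu(\gamma_n(y))\le1-2/n$ for all $y\in Y$.
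\end{enumerate}
Property (1) follows from monotonicity, and (2) is clear if $\|\mu\|<1$. If $\|\mu\|=1$, then the support of $\mu$ has at least two points, so there are disjoint open sets $U,U'$ of positive measure. For large $n$ both $U_n$ and $U'_n$ have measure at least $2/n$, and by (1) each $\gamma_n(y)$ misses one of them. This proves (2).

Let $\Gamma_n(y)=\nb{\gamma_n(y)}{1/n}$, and let $\Gamma_n(\mu)$ be the open $1/n$-ball about $\mu$ in $M^\circ$. We verify (S3) for a closed set $F\subset E$.

If $y\in Y\setminus F$, choose $\nb U\varepsilon\ni y$ missing $F$, and $n\ge2/\varepsilon$ with $y\in U_n$. By (1), $\nb{U_n}{\varepsilon/2}$ misses $\Gamma_n(y')$ for each $y'\in F\cap Y$. It also misses $\Gamma_n(\mu')$ for each $\mu'\in F\cap M^\circ$, since $\mu'(U)\le1-\varepsilon$. If $\mu\in M^\circ\setminus F$, choose $n$ so that (2) holds and the $2/n$-ball about $\mu$ in $M^\circ$ misses $F$. Then $\Gamma_n(\mu)$ misses $\Gamma_n(F)$. Hence $E$ is stratifiable.

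Finally, let $d\le1$ be a compatible metric on $Y\ne\varnothing$. Identifying $y$ with $\delta_y$, put
$$
d_*(e,e')=\sup\Big\{\Big|\int\varphi\,de-\int\varphi\,de'\Big|\ :\ \varphi\colon Y\to I\text{ is $1$-Lipschitz}\Big\}.
$$
On $M^\circ$ this pseudometric is bounded by the norm distance. Let $U$ be the $\varepsilon$-ball about $y$ in $Y$, where $\varepsilon\le 1$. If $e\in\nb U\varepsilon$, then $d_*(e,y)\le2\varepsilon$. Conversely, the function $\max\{0,\varepsilon-d(\cdot,y)\}$ shows that $e(U)\ge1-d_*(e,y)/\varepsilon$. Thus $d_*$ is continuous, and the $d_*$-balls about $y$ form a neighborhood base at $y$. The last inequality also shows that the continuous function $u(e)=d_*(e,Y)$ vanishes only on $Y$. Therefore
$$
d_*(e,e')+\|u(e)e-u(e')e'\|
$$
is a compatible metric on $E$.
\end{proof}

\begin{thm}\label{char}{\rm (On barycenter maps)}
Let $X\in\ANR$, or let $X$ be a $G$-ANR for metrizable $G$-spaces. Then $X$ has a barycenter map $r_X\colon D_X\to X$ with the following stronger property:
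\begin{enumerate}
\item[$(R)$] for each point $x$ of an open set $U$ there are an open $V\ni x$ and $\varepsilon>0$ such that every $\mu\in M(X)$ with $\mu(V)>1-\varepsilon$ lies in $D_X$ and satisfies $r_X(\mu)\in U$.
\end{enumerate}
Consequently, a stratifiable $G$-space belongs to $\ANR$ if and only if it has a barycenter map, and every $G$-ANR for metrizable $G$-spaces belongs to $\ANR$.
\end{thm}

\begin{proof}
By Proposition \ref{hull}, in either case there is a $G$-retraction of an open invariant subset of $E(X)$ onto $X$. Let $r_X$ be its composition with $\iota$. Property $(R)$ expresses the continuity of the retraction at $x$. The consequences follow from Proposition \ref{suff}.
\end{proof}

\section{Extensions of barycenter maps}

The next theorem is the main step. Its assertions $(a)$ and $(b)$ are what allow it to be iterated through limit ordinals.

\begin{thm}\label{ext}
Let $X\hookleftarrow A\stackrel{f}{\rightarrow}Y$ be a deformable attaching diagram with adjunction space $Z$, deformation $\Phi\colon\Omega\times I\to Z$ and retraction $\rho=\Phi_1$. For each barycenter map $r_Y\colon D_Y\to Y$ there is a barycenter map $r\colon D\to Z$ with the following properties.
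\begin{enumerate}
\item[$(a)$] Let $\mu\in M(Z)$ and $\mu(Z\setminus Y)<1/2$. Then $\mu\in D$ if and only if $\rho_*\mu\in D_Y$, and in this case $r(\mu)=r_Y(\rho_*\mu)$.
\item[$(b)$] Let $U$ be open in $Z$, let $V$ be open in $Y$, and let $V\prec U\cap Y$ with respect to $r_Y$. Then there is an open set $V'\prec U$ in $Z$ with $V'\cap Y=V$.
\end{enumerate}
\end{thm}

A measure concentrated on one member of a trace-canonical cover will be sent to its barycenter in $X$. A measure which is not close to such measures will first be pushed into $Y$. In between we interpolate.

\begin{proof}
We identify $X\setminus A$ with $Z\setminus Y$ and may assume that it is nonempty.

\smallskip
{\it Step 1. Concentrated measures.} Take $r_X\colon D_X\to X$ from Theorem \ref{char}, and a continuous function $\psi\colon X\to[0,1/2]$ with $\psi\ii(0)=A$. By Theorem \ref{trace} and paracompactness, $X\setminus A$ has a trace-canonical cover $\C$ by nonempty open sets, locally finite in $X\setminus A$, which is so fine that
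$$
P(C)\subset D_X\quad\text{and}\quad\varepsilon_C=\inf_C\psi>0\qquad\text{for all }C\in\C .
$$
For $\mu\in M(Z)$ let $\mu^\circ\in M(X)$ be the restriction of $\mu$ to $X\setminus A$. Consider the subsets
$$
F'=\bigcup_{C\in\C}P(C),\qquad
\Theta'=\{\mu\mid\mu^\circ\in D_X\text{ and }\mu(C)>1-\varepsilon_C\text{ for some }C\in\C\}
$$
of $M(Z)$. Clearly $\Theta'$ is open and contains $F'$. The set $F'$ is closed. Indeed, $\mu^\circ$ is carried by a compact subset of $X\setminus A$. Hence $\mu(C)=0$ for all but finitely many $C$, and for such $C$ the distance from $\mu$ to $P(C)$ is at least $1$.

Put $F=\bigcap_{h\in G}hF'$ and $\Theta=\bigcap_{h\in G}h\Theta'$. These sets are invariant, $F$ is closed, $\Theta$ is open, and $F\subset\Theta$. If all translates of an open set $V$ lie in members of $\C$, then $P(V)\subset F$. Hence
\begin{enumerate}
\item each point of $X\setminus A$ has an open neighborhood $V$ with $P(V)\subset F$.
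\end{enumerate}
Choose an invariant continuous function $\theta\colon M(Z)\to[0,4]$ which equals $4$ on $F$ and $0$ off $\Theta$. Define a $G$-map
$$
w\colon\Theta\to Z,\qquad w(\mu)=q(r_X(\mu^\circ)).
$$

\smallskip
{\it Step 2. Definition of $r$.} Let $\W$ be the family of all open sets $W\subset\Theta$ for which there is $C\in\C$ such that
\begin{enumerate}\setcounter{enumi}{1}
\item $\op{diam}W<\varepsilon_C$, and $\mu(C)>1-\varepsilon_C$ for all $\mu\in W$.
\end{enumerate}
This family covers $\Theta$. Take $\nu\colon\Theta\times(0,1]\to P(\Theta)$ from Lemma \ref{smooth}. The $G$-map $\rho w$ is defined on the open invariant set $w\ii(\Omega)$, so we obtain a $G$-map
$$
\sigma\colon\Theta\times(0,1]\to M(Y),\qquad\sigma(\mu,s)=(\rho w)_*\,\nu(\mu,s).
$$
Writing $\theta$ for $\theta(\mu)$, define $\lambda\colon\{\theta<2\}\to M(Y)$ by
$$
\lambda(\mu)=\begin{cases}
\rho_*\mu, & \theta=0,\\
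(1-\theta)\,\rho_*\mu+\theta\,\sigma(\mu,1), & 0<\theta\le1,\\
\sigma(\mu,2-\theta), & 1\le\theta<2.
\end{cases}
$$
This is a $G$-map; it is continuous where $\theta=0$ because $\|\sigma\|\le1$. Now put
$$
r(\mu)=\begin{cases}
r_Y(\lambda(\mu)), & \text{if }\theta<2\text{ and }\lambda(\mu)\in D_Y,\\
\Phi(w(\mu),3-\theta), & \text{if }2\le\theta\le3\text{ and }w(\mu)\in\Omega,\\
w(\mu), & \text{if }\theta>3,
\end{cases}
$$
and let $D$ be the set of all $\mu$ covered by these three cases. Then $D$ is invariant and $r$ is equivariant. If $\mu(Z\setminus Y)<1/2$, then $\mu\notin\Theta'$, because $\varepsilon_C\le1/2$. So $\theta(\mu)=0$, which proves $(a)$.

\smallskip
{\it Step 3. The set $D$ is open and $r$ is continuous.} Let $\mu_0\in D$. If $\theta(\mu_0)\ne2$, both claims are clear near $\mu_0$; for $\theta(\mu_0)=3$ we use the fact that $\Phi_0$ is the inclusion.

Let $\theta(\mu_0)=2$, and let $U$ be an open neighborhood of $y=r(\mu_0)=\rho w(\mu_0)$. If $\mu$ is close to $\mu_0$ and $\theta(\mu)\ge2$, then $\mu\in D$ and $r(\mu)\in U$ by continuity of $w$ and $\Phi$. For the other side, choose $V\prec U\cap Y$ containing $y$. The set $(\rho w)\ii(V)$ is an open neighborhood of $\mu_0$ in $\Theta$. If $\mu$ is close to $\mu_0$ and $\theta(\mu)<2$, then Lemma \ref{smooth}$(b)$ gives $\lambda(\mu)=\sigma(\mu,2-\theta)\in P(V)$. So again $\mu\in D$ and $r(\mu)\in U$.

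\smallskip
{\it Step 4. Proof of $(b)$.} Let $V\prec U\cap Y$. The set
$$
\Omega'=\{z\in\Omega\mid\Phi(\{z\}\times I)\subset U,\ \rho(z)\in V\}
$$
is open in $Z$ and contained in $U$, and $\Omega'\cap Y=V$. Let $\U$ be the family of all open sets $N\subset q\ii(\Omega')$ for which there is $\varepsilon>0$ such that
\begin{enumerate}\setcounter{enumi}{2}
\item $\psi<\varepsilon$ on $N$, and every $\mu\in M(X)$ with $\mu(N)>1-2\varepsilon$ lies in $D_X$ and satisfies $q(r_X(\mu))\in\Omega'$.
\end{enumerate}
Since $\psi$ vanishes on $A$, property $(R)$ shows that $A\cap\bigcup\U=A\cap q\ii(\Omega')=f\ii(V)$. As $\C$ is trace-canonical, there is an open set $O\subset q\ii(\Omega')$ such that $O\cap A=f\ii(V)$ and each nonempty set $C\cap O$ lies in a member of $\U$. Put
$$
V'=V\cup(O\setminus A).
$$
Then $V'\cap Y=V$ and $q\ii(V')=O$, so $V'$ is open in $Z$. Also $V'\subset\Omega'\subset U$.

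Let $\mu\in P(V')$. Then $\rho_*\mu\in P(V)$. We claim that
\begin{enumerate}\setcounter{enumi}{3}
\item if $\mu\in W\in\W$, then $w(W)\subset\Omega'$.
\end{enumerate}
Take $C$ as in (2). Since $C\cap V'=C\cap O$, we have $\mu(C\cap O)=\mu(C)>1-\varepsilon_C>0$. So $C\cap O$ is nonempty and lies in some $N\in\U$. Let $\varepsilon$ be as in (3). Evaluating $\psi$ at a point of $C\cap O$, we get $\varepsilon_C<\varepsilon$. Hence every $\mu_1\in W$ satisfies
$$
\mu_1^\circ(N)\ge\mu_1(C\cap O)>1-2\varepsilon_C>1-2\varepsilon ,
$$
and (3) gives $w(\mu_1)\in\Omega'$. This proves (4).

If $\mu\in\Theta$, then (4) and Lemma \ref{smooth}$(a)$ show that $w(\mu)\in\Omega'$ and that $\sigma(\mu,s)\in P(V)$ for all $s$. Therefore, if $\theta(\mu)<2$, then $\lambda(\mu)\in P(V)$ by convexity; hence $\mu\in D$ and $r(\mu)\in U$. If $\theta(\mu)\ge2$, then $\mu\in D$ and $r(\mu)\in\Phi(\{w(\mu)\}\times I)\subset U$. Thus $V'\prec U$.

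\smallskip
{\it Step 5. The map $r$ is a barycenter map.} Let $z$ be a point of an open set $U\subset Z$. If $z\in Y$, then $(b)$ provides $V'\prec U$ containing $z$. If $z\notin Y$, then (1) and $(R)$ provide an open set $V$ with $z\in V\subset U\setminus Y$, $P(V)\subset F$ and $w(P(V))\subset U$. Since $r=w$ on $F$, we have $V\prec U$.
\end{proof}

\section{Proofs of Theorems \ref{main}--\ref{crit}}

\begin{prop}\label{limit}
Let $\{Z_\alpha\}_{\alpha\le\tau}$ be a tower. If $Z_0$ has a barycenter map, then so does $Z_\tau$.
\end{prop}

\begin{proof}
For each $\gamma<\tau$ fix a deformation, and let $\rho_\gamma$ be the corresponding retraction of an open subset of $Z_{\gamma+1}$ onto $Z_\gamma$. Define a partial equivariant function $\pi_\alpha$ from $Z_\tau$ to $Z_\alpha$ as follows. It is the identity on $Z_\alpha$. For $z\in Z_{\gamma+1}\setminus Z_\gamma$ with $\gamma\ge\alpha$ put, by recursion on $\gamma$, $\pi_\alpha(z)=\pi_\alpha(\rho_\gamma(z))$ whenever the right side is defined. Then $\pi_\alpha=\pi_\alpha\circ\rho_\gamma$ on $Z_{\gamma+1}$ for $\gamma\ge\alpha$. Recall that $(\pi_\alpha)_*$ is $1$-Lipschitz whether or not $\pi_\alpha$ is continuous.

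We construct barycenter maps $r_\beta\colon D_\beta\to Z_\beta$ by transfinite induction, so that for all $\alpha\le\beta$ the following holds:
\begin{enumerate}
\item if $\mu\in M(Z_\beta)$ and $\mu(Z_\beta\setminus Z_\alpha)<1/2$, then $\mu\in D_\beta$ if and only if $(\pi_\alpha)_*\mu\in D_\alpha$, and in this case $r_\beta(\mu)=r_\alpha((\pi_\alpha)_*\mu)$.
\end{enumerate}

The map $r_{\beta+1}$ is obtained from $r_\beta$ by Theorem \ref{ext}. Let $\alpha\le\beta$ and $\mu(Z_{\beta+1}\setminus Z_\alpha)<1/2$. Then Theorem \ref{ext}$(a)$ applies to $\mu$. As $\rho_\beta$ fixes $Z_\alpha$, the measure $(\rho_\beta)_*\mu$ also has mass less than $1/2$ outside $Z_\alpha$. So (1) for $\beta+1$ follows from (1) for $\beta$.

Let $\beta$ be a limit ordinal. Each of our measures is carried by finitely many orbits, so $M(Z_\beta)=\bigcup_{\alpha<\beta}M(Z_\alpha)$. By (1), for $\alpha\le\gamma<\beta$ we have $D_\gamma\cap M(Z_\alpha)=D_\alpha$, and $r_\gamma$ extends $r_\alpha$. Let $D_\beta$ and $r_\beta$ be the unions of the earlier domains and maps. Then (1) holds for $\beta$. In particular, on the open ball of radius $1/2$ about any point of $M(Z_\alpha)$, the partial maps $r_\beta$ and $r_\alpha\circ(\pi_\alpha)_*$ have the same domain and the same values. Hence $D_\beta$ is open and $r_\beta$ is continuous.

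It remains to show that $r_\beta$ is a barycenter map. Let $U$ be open in $Z_\beta$ and let $z\in U\cap Z_\alpha$, $\alpha<\beta$. Choose $V_\alpha\prec U\cap Z_\alpha$ containing $z$. For $\alpha<\gamma\le\beta$ we define open sets $V_\gamma\prec U\cap Z_\gamma$ of $Z_\gamma$ such that $V_\gamma\cap Z_{\gamma'}=V_{\gamma'}$ for $\alpha\le\gamma'\le\gamma$. At successor steps use Theorem \ref{ext}$(b)$. At a limit step take the union of the earlier sets. It is open in the direct limit topology, and $P(V_\gamma)=\bigcup_{\alpha\le\gamma'<\gamma}P(V_{\gamma'})$, so $V_\gamma\prec U\cap Z_\gamma$. In the end we have $z\in V_\beta\prec U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tower}]
Let $Y\in\ANE$ and $E=E(Y)$. The spaces $Z'_\alpha=Z_\alpha\cup_YE$ form a tower over $E$. It has the same attached pairs, and the old deformations extend by the stationary homotopy of $E$. By Propositions \ref{hull}, \ref{limit} and \ref{suff}, $Z'_\tau\in\ANE$. This space is the union of its closed subspaces $Z_\tau$ and $E$, which meet in $Y$.

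Let $B$ be closed and invariant in $T\in\s$, and let $g\colon B\to Z_\tau$ be a $G$-map. Extend it to a $G$-map $g'\colon N\to Z'_\tau$ on an open invariant neighborhood. Put $N_1=(g')\ii(Z_\tau)$ and $N_2=(g')\ii(E)$. The restriction $g'\colon N_1\cap N_2\to Y$ extends to a $G$-map $g''\colon N'_2\to Y$, where $N'_2$ is open and invariant in $N_2$. The set $N_1\cup N'_2=N\setminus(N_2\setminus N'_2)$ is an open neighborhood of $B$, in which $N_1$ and $N'_2$ are closed. The maps $g'|_{N_1}$ and $g''$ combine to give an extension of $g$ into $Z_\tau$. Hence $Z_\tau\in\ANE$.

If $Y$ is stratifiable, then all $Z_\alpha$ are stratifiable, by (S2) and induction. For a limit ordinal $\beta$, the space $Z_\beta$ is dominated by $\{Z_\alpha\}_{\alpha<\beta}$. Indeed, the union of a nonempty subfamily is either one of its members, or a limit term $Z_\gamma$ below which the subfamily is cofinal.
\end{proof}

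\begin{proof}[Proof of Theorem \ref{main}]
The assertion on $\ANR$ follows from Lemma \ref{ndr} and Theorem \ref{tower} with $\tau=1$.

If $X,A,Y\in\GAR$, then the deformation $\Phi$ is defined on all of $Z=X\cup_fY$. Let $B$ be closed and invariant in $T\in\s$. Extend a given $G$-map $B\to Z$ to a $G$-map $g$ on a closed invariant neighborhood $N$ of $B$. Choose an invariant continuous function $u\colon T\to I$ which equals $0$ on $B$ and $1$ off $\op{Int}N$. The map $t\mapsto\Phi(g(t),u(t))$ on $N$ agrees with $g$ on $B$ and sends the boundary of $N$ into $Y$. Since $Y\in\GAE$, it extends over $T\setminus\op{Int}N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
Sufficiency is Theorem \ref{tower} with $\tau=1$. Necessity is Lemma \ref{ndr} applied to $Y\subset X\cup_fY$.
\end{proof}

\section{Proof of Theorem \ref{appl}}

The first assertion is contained in Theorem \ref{char}. In particular, $\ANR$ contains all compact polyhedra with trivial action. If $G$ is a Lie group, it also contains the orbits $G/H$, which are $G$-ANRs by the slice theorem \cite{Br}. The last assertion therefore follows from Lemma \ref{ndr} and Theorem \ref{tower}.

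A topological sum is the last term of a tower in which all $A_\alpha$ are empty. The double mapping cylinder of $Y_0\leftarrow X\to Y_1$ is obtained by attaching $X\times I$ to $Y_0\sqcup Y_1$ along $X\times\{0,1\}$. The space $X/A$ is obtained by attaching $X$ to a point. This proves $(a)$.

A closed $G$-embedding $Z_n\subset Z_{n+1}$ presents $Z_{n+1}$ as the adjunction space of the diagram $Z_{n+1}\hookleftarrow Z_n\stackrel{\op{Id}}{\rightarrow}Z_n$. Hence $(b)$ follows from Lemma \ref{ndr} and Theorem \ref{tower}.

For the remaining parts we use the following fact, which is obtained from Theorem \ref{main} by induction on $m$:
\begin{enumerate}
\item if $F_1,\dots,F_m$ are closed invariant subsets of a $G$-space, and the intersection of each nonempty subfamily belongs to $\ANR$, then $F_1\cup\dots\cup F_m\in\ANR$.
\end{enumerate}

Let $X_\bullet$ be a simplicial object in $\ANR$. Its realization, with the quotient topology from $\coprod_n X_n\times\Delta^n$, is the direct limit of its skeleta. The $n$-th skeleton is obtained from the previous one by attaching $X_n\times\Delta^n$ along
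$$
X_n\times\partial\Delta^n\ \cup\ \bigcup_{i=0}^{n-1}s_i(X_{n-1})\times\Delta^n .
$$
Degeneracy operators have left inverses, so they are closed $G$-embeddings. The intersection of $k$ of the sets $s_i(X_{n-1})$ is the image of $X_{n-k}$ under an iterated degeneracy. So the displayed set belongs to $\ANR$ by (1), and Theorem \ref{tower} gives $(c)$.

The James product is the direct limit of the spaces $J_n(X)$. Here $J_n(X)$ is obtained from $J_{n-1}(X)$ by attaching $X^n$ along the set of $n$-tuples having the base point as a coordinate. This set belongs to $\ANR$ by (1), so Theorem \ref{tower} applies again.

Finally, let $G$ be trivial. For a stratifiable $\Sigma_n$-space $T$, equivariant maps $T\to X^n$ correspond to maps $T/\Sigma_{n-1}\to X$, and $T/\Sigma_{n-1}$ is stratifiable by (S2). Hence $X^n\in\Sigma_n$-$\op{ANR}(\s)$. Thus $X^n$ is an equivariant neighborhood retract of $E(X^n)\in\Sigma_n$-$\op{AR}(\s)$. By \cite[Theorem 1.8]{AR2}, the orbit space of a stratifiable equivariant absolute extensor for stratifiable spaces is an absolute extensor for stratifiable spaces. So $X^n/\Sigma_n$, being a neighborhood retract of $E(X^n)/\Sigma_n$, belongs to $\op{ANR}(\s)$. The infinite symmetric product is the direct limit of these spaces along closed embeddings, and $(b)$ completes the proof. \qed

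\section{Proofs of Theorems \ref{ex1} and \ref{ex2}}

In this section $G$ is trivial. For integers $k\ge1$ put
$$
S_k=\{k\}\cup\{k+2^{-m}\mid m\ge1\},\qquad S=\bigcup_kS_k .
$$
Then $B=S\cup\{\infty\}$ is a closed subset of the arc $[1,\infty]$.

\begin{proof}[Proof of Theorem \ref{ex1}]
Put
$$
X=\mathbb R\times I,\qquad A=\mathbb R\times\{0\}\cup S\times I,\qquad Y=\{(t/x,t)\mid x\in S,\ t\in I\}\subset\mathbb R^2 .
$$
Let $f\colon A\to Y$ send $\mathbb R\times\{0\}$ to the origin and $(x,t)\in S\times I$ to $(t/x,t)$. The space $Z=X\cup_fY$ is stratifiable by (S2). It consists of the open subset $\mathbb R\times(0,1]$ and one more point $*$.

A set containing $*$ is open exactly when its preimage in $X$ is open and contains $S\times[0,c)$ for some $c>0$. By a partition of unity on $\mathbb R$, a neighborhood base at $*$ is formed by the sets
$$
U_\varepsilon=\{*\}\cup\{(x,t)\mid0<t<\varepsilon(x)\},
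$$
where $\varepsilon\colon\mathbb R\to(0,1]$ is continuous and $\inf_S\varepsilon>0$.

The quotient $K=X/(\mathbb R\times\{0\})$ is the simplicial cone over the line, and the natural bijection $j\colon K\to Z$ is continuous. Any homotopy of $X$ which preserves $x$ and does not increase $t$ induces a homotopy of $K$. It also induces a homotopy of $Z$, because it preserves every $U_\varepsilon$. The homotopy $(x,t)\mapsto(x,(1-s)t)$ proves $(a)$.

The formula
$$
d(x,t)=\big(x,\ \min\{t,\max\{0,4t-2\varepsilon(x)\}\}\big)
$$
defines a map $d\colon Z\to K$. It is continuous at $*$ because it is constant on $U_{\varepsilon/2}$. The homotopy linear in $t$ joins $jd$ to $\op{Id}_Z$ and $dj$ to $\op{Id}_K$. It preserves $U_\varepsilon$ and is stationary off $U_\varepsilon$. Choosing $U_\varepsilon$ inside a member of a given open cover, we get $(b)$.

The same homotopies show that an open set $W\supset U_\varepsilon$ is homotopy equivalent to $j\ii(W)$. An open set $W$ missing $*$ is homeomorphic to $j\ii(W)$. Open subsets of simplicial complexes have the homotopy type of CW-complexes, so $(c)$ holds.

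Define $g\colon B\to Z$ by $g(x)=(x,1/x)$ and $g(\infty)=*$. It is continuous, since $\inf_S\varepsilon>0$ for each basic neighborhood $U_\varepsilon$. Suppose that $\bar g$ extends $g$ over a neighborhood of $B$ in $[1,\infty]$. For each $k$ it maps some interval $[k,k+2^{-m}]$ into $\mathbb R\times(0,1]$. By the intermediate value theorem, this interval contains a point $u_k$ with $\bar g(u_k)=(x_k,t_k)$ and $x_k\in(k,k+1)\setminus S$. The set of all points $(x_k,t_k)$ is closed in $X$ and misses $A$. So it is closed in $Z$ and misses $*$. But $u_k\to\infty$, whence $\bar g(u_k)\to*$. This contradiction proves $(d)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ex2}]
Let $\beta S$ be the Stone--\v Cech compactification of $S$, and put $X=E(\beta S)=\beta S\sqcup M^\circ$. By Propositions \ref{hull} and \ref{suff}, $X$ is a Hausdorff absolute extensor for stratifiable spaces. For a clopen set $Q\subset\beta S$, let $\chi_Q\colon X\to I$ be the indicator of $Q$ on $\beta S$, and let $\chi_Q(\mu)=\mu(Q)$ on $M^\circ$. This function is continuous.

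Let $\U$ be an open cover of $X$. Cover $\beta S$ by finitely many sets $\nb{Q_i}{\varepsilon_i}$ with $Q_i$ clopen, each lying in a member of $\U$. The union $R$ of the sets $\{\chi_{Q_i}\ge1-\varepsilon_i/2\}$ is a closed neighborhood of $\beta S$. Take a locally finite open cover of the metric space $M^\circ$ refining $\U$, remove $R$ from its members, and add the sets $\nb{Q_i}{\varepsilon_i}$. The result is a locally finite open cover of $X$ refining $\U$. So $X$ is paracompact.

Let $g$ be the map from $B$ to the cone over $X$ which sends $x$ to $(x,1/x)$ and $\infty$ to the vertex. It is continuous because $\beta S$ is compact. Suppose that $\bar g$ extends $g$ over a neighborhood of $B$. Each $S_k$ is clopen in $\beta S$. So we can choose $a_k\in S_k\setminus\{k\}$ such that $\bar g$ maps $[k,a_k]$ into $\nb{S_k}{1/4}\times(0,1]$.

The set $\{a_k\mid k\ge1\}$ is clopen in $S$. Hence its closure $Q$ in $\beta S$ is clopen and contains no integer. By continuity of $\chi_Q$ there is $u_k\in[k,a_k]$ with
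$$
\bar g(u_k)=(\mu_k,t_k),\qquad\mu_k\in M^\circ,\qquad\mu_k(Q)=1/2,\qquad\mu_k(S_k)>3/4 .
$$
The measures $\mu_k$ avoid the neighborhood $\nb Q{1/2}\cup\nb{\beta S\setminus Q}{1/2}$ of $\beta S$, and their mutual distances exceed $1/2$. So they have no accumulation point in $X$. Consequently the points $(\mu_k,t_k)$ form a closed subset of the cone which misses the vertex. Since $u_k\to\infty$, this contradicts the continuity of $\bar g$.
\end{proof}

\end{document}
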